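# Packing Edge-Disjoint Long Cycles as Tightly as Erdős-Pósa

Claude

*Autonomous unpublished manuscript*

## Abstract

A cycle is *long* if it has at least $\ell$ edges. How many edges are needed to meet all long cycles of a graph that has no $k$ edge-disjoint ones? Birmelé, Bondy and Reed asked in 2007 whether this number is bounded in terms of $k$ and $\ell$. Bruhn, Heinlein and Joos proved the bound $O(k^2\log k+k\ell)$, and Cames van Batenburg, Joret and Ulmer later proved the bound $O(k\ell\log(k\ell))$. The first is optimal for fixed $k$ and the second for fixed $\ell$, but in general neither matches the lower bound $\Omega(k\log k+k\ell)$. In this paper, we close the gap by showing that $O(k\log k+k\ell)$ edges always suffice. The cycles or the edges can be found in deterministic time $2^{O(\ell)}\cdot|G|^{O(1)}$. The main step is an optimal Erdős-Pósa theorem for the non-monochromatic cycles of an edge-colored graph.

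**Keywords:** Cycle Packing, Erdős-Pósa Theorem, Long Cycles, Edge-Connectivity

## 1 Introduction

By the theorem of Erdős and Pósa [11], a graph without $k$ vertex-disjoint cycles can be made acyclic by deleting $O(k\log k)$ vertices. The same holds with edges in place of vertices (see [10]), and both bounds are optimal.

One of the most studied extensions concerns *long* cycles, that is, cycles of length at least a given integer $\ell\ge3$. Its vertex version is settled up to a constant factor. After the bounds $O(k^2\ell)$ of Birmelé, Bondy and Reed [4] and $O(\ell k\log k)$ of Fiorini and Herinckx [13], Mousset, Noever, Škorić and Weissenberger [17] obtained the optimal bound $O(k\log k+k\ell)$.

In this paper, we study the edge version. Let $f(k,\ell)$ be the least integer such that every graph has either $k$ edge-disjoint long cycles or a set of at most $f(k,\ell)$ edges meeting all long cycles. Whether $f(k,\ell)$ is finite was asked in [4]. Bruhn, Heinlein and Joos [5] answered this question by proving $f(k,\ell)=O(k^2\log k+k\ell)$. Cames van Batenburg, Joret and Ulmer [8] then gave a shorter proof, with the incomparable bound $O(k\ell\log(k\ell))$. The known lower bound is $\Omega(k\log k+k\ell)$; see [5] and Appendix A.

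To the best of our knowledge, these are the best bounds to date. They leave the order of $f(k,\ell)$ open whenever $\ell$ tends to infinity and $\ell=o(k\log k)$. For example, for $\ell=\log k$ they place it between $k\log k$ and $k\log^2k$.

Two obstacles stand in the way of an optimal bound. First, the result for vertices does not help, since one vertex of large degree may lie on many edge-disjoint long cycles. Second, short cycles may form highly connected pieces of diameter $\Theta(\ell)$. A greedy argument finds a cycle through $O(\log k)$ such pieces, but it pays $\Theta(\ell)$ edges in each of them.

### 1.1 Related Work

Robertson and Seymour [19] proved an Erdős-Pósa theorem for vertex-disjoint models of any planar graph, and the optimal dependence on $k$ was found in [7]. For edge-disjoint models, the analogous statement fails even for some trees [6]. Cycles through prescribed vertices satisfy the bound $O(k\log k)$ by a theorem of Pontecorvi and Wollan [18]. Recent work on long cycles has focused on packings in which the cycles are non-adjacent or far apart [1, 9].

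Our greedy removal of short cycles (Lemma 6) follows the algorithm of Lokshtanov, Mouawad, Saurabh and Zehavi [16] for Cycle Packing. They greedily remove cycles up to a threshold length and reduce what remains to a core whose size is close to the feedback vertex set number. They control this core by the trade-off between girth and density, and they treat the long degree-two paths separately. Their reduction rules cannot be used here, because our graphs keep all of their short cycles. We instead bound our core in terms of edge-connectivity.

We also borrow several other ideas. Removing cycles of medium length and then grouping the short cycles is a theme of [5, 8, 13, 17]. Lemma 2 adapts the analysis of Saran and Vazirani [20] for minimum $k$-cuts. Splitting a graph along tight cuts until its non-terminals are independent is a method of Lau [15]. Ball growing goes back to Awerbuch [3].

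### 1.2 Our Contribution

We determine $f(k,\ell)$ up to a constant factor for all values of both parameters.

**Theorem 1.** *There is a deterministic algorithm that, given a graph $G$ and an integer $\ell\ge3$, runs in time $2^{O(\ell)}\cdot|G|^{O(1)}$ and outputs $p$ edge-disjoint long cycles, for some $p\ge0$, together with a set of at most*
$$p\cdot\max\{2\ell-1,\ 10^5\log(p+1)\}$$
*edges that meets all long cycles. Consequently, $f(k,\ell)=\Theta(k\log k+k\ell)$ for $k\ge2$ and $\ell\ge3$.*

In particular, the algorithm approximates both the packing problem and the covering problem within a factor of $O(\ell+\log\mathrm{OPT})$. We made no attempt to optimize the constant $10^5$.

Theorem 1 follows from a statement in which lengths play no role. A cycle of an edge-colored graph is *mixed* if it is not monochromatic.

**Theorem 2.** *There is a polynomial-time algorithm that, given an edge-colored graph, outputs $p$ edge-disjoint mixed cycles, for some $p\ge0$, together with a set of at most $10^5p\log(p+1)$ edges that meets all mixed cycles.*

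The proof consists of the following steps.

- First, we remove cycles of length between $\ell$ and $2\ell-1$. The remaining edges can be colored so that the long cycles are exactly the mixed cycles (Lemma 1).
- Second, we estimate the size of a smallest hitting set, within a factor of two, by a number $\Phi$ that depends only on the edge-connectivities inside each color (Lemma 2).
- Next, we show that a minimal graph preserving the connectivities between given terminals has few edges, apart from bundles of parallel edges (Lemma 3). Applied to every color, this reduces the graph to $O(\Phi)$ edges and a forest of bundles (Lemma 4).
- The bundles play the role of the degree-two paths in [16]. We contract most of them and obtain a graph with $O(\Phi)$ edges in total (Lemma 5).
- Finally, we greedily pack $\Omega(\Phi/\log\Phi)$ cycles in this small graph (Lemma 6).

## 2 Preliminaries

Graphs are finite and may have parallel edges. Two parallel edges form a cycle, and so does a loop. We write $|G|=|V(G)|+|E(G)|$, and logarithms are binary. For a vertex set $A$, we let $\delta(A)$ be the set of edges with exactly one end in $A$, and $d(A)=|\delta(A)|$.

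An edge set is *even* if every vertex has even degree in it. The even sets form a vector space over $\mathbb F_2$, the *cycle space*. Its dimension $\operatorname{rk}(G)$ is the number of edges, minus the number of vertices, plus the number of components. Every even set is a disjoint union of cycles.

A *colored graph* is a loopless graph $G$ with an arbitrary coloring of its edges. We let $E_c$ be the set of edges of color $c$, and $G_c=(V(G),E_c)$. An even set $C$ is *balanced* if $C\cap E_c$ is even for every $c$. A cycle is balanced exactly when it is monochromatic. Hence every unbalanced even set contains a mixed cycle. A *hitting set* is an edge set that meets all mixed cycles, and $\tau(G)$ is the minimum size of a hitting set.

We let $\lambda_G(u,v)$ be the maximum number of edge-disjoint $u$–$v$ paths, with $\lambda_G(u,u)=\infty$. By Menger's theorem, $\lambda_G(u,w)\ge\min\{\lambda_G(u,v),\lambda_G(v,w)\}$. Thus, for every integer $i\ge1$, the condition $\lambda_G(u,v)\ge i$ defines an equivalence relation. We call its classes the *$i$-classes* of $G$.

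We use two known results.

**Proposition 1 ([2]).** *A cycle of length exactly $j$ can be found, if one exists, in deterministic time $2^{O(j)}\cdot|G|^{O(1)}$.*

**Proposition 2 ([14]).** *Given a graph $G$, one can compute in polynomial time a tree $\Gamma$ on $V(G)$ with non-negative integer edge weights and the following properties. For distinct $u,v$, the least weight on the $u$–$v$ path of $\Gamma$ is $\lambda_G(u,v)$. For every edge $f$ of $\Gamma$, the number of edges of $G$ joining the two components of $\Gamma-f$ is the weight of $f$.*

For a graph $D$ with non-negative integer edge weights, let $D_{\ge i}$ be the spanning subgraph formed by the edges of weight at least $i$. A maximum-weight spanning forest of $D$ restricts to a maximal forest of each $D_{\ge i}$. This gives the following.

**Observation 1.** *The edges outside a maximum-weight spanning forest of $D$ have total weight $\sum_{i\ge1}\operatorname{rk}(D_{\ge i})$.*

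## 3 Removing Cycles of Medium Length

A long cycle with at most $2\ell-1$ edges can be added to the packing and to the hitting set at the same time. We show that once no such cycle is left, lengths can be replaced by colors.

**Lemma 1.** *Let $\ell\ge3$, and let $G$ be a loopless graph with no cycle of length between $\ell$ and $2\ell-1$. In polynomial time, we can color the edges of $G$ so that a cycle is long if and only if it is mixed.*

*Proof.* A *cluster* is a connected subgraph that has at least one edge, no cut vertex and no long cycle. Two vertices of a cluster are adjacent or lie on a common cycle of the cluster. Their distance in the cluster is therefore at most $(\ell-1)/2$.

We claim that the union $J$ of two clusters that share an edge is a cluster. It is connected, has no cut vertex, and has diameter at most $\ell-1$. Suppose that $J$ has a long cycle, and let $C$ be a shortest one. Then $|C|\ge2\ell$, so some $x,y\in V(C)$ satisfy $\operatorname{dist}_C(x,y)\ge\ell$.

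Cut a shortest $x$–$y$ path of $J$ at the vertices of $C$. By the triangle inequality, one of the pieces is a path $P$ that is shorter than the distance in $C$ between its ends. This path is not an edge of $C$ and has no inner vertex on $C$. Together with the longer arc of $C$ between its ends, it forms a cycle of length greater than $|C|/2\ge\ell$ and less than $|C|$. This contradiction proves the claim.

Now give every edge its own color. As long as there is a mixed cycle of length less than $\ell$, merge all colors that appear on it. Such a cycle is a cluster, so by the claim every color class remains a cluster. At the end, all cycles of length less than $\ell$ are monochromatic, and no monochromatic cycle is long.

To find a shortest mixed cycle, try all pairs of edges $vx,vy$ of different colors and compute a shortest $x$–$y$ path in $G-v$. ∎

## 4 Estimating the Size of a Hitting Set

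Let $G$ be a colored graph with vertex set $V$, and suppose that a partition of $V$ is given for each color. The *incidence graph* of these partitions is the following bipartite graph. Its nodes are the vertices $v\in V$ and the pairs $(c,K)$, where $K$ is a part of the partition for color $c$. For every vertex $v$ and color $c$, an edge named $(v,c)$ joins $v$ to the node $(c,K)$ with $v\in K$.

The names of the edges do not depend on the partitions. If two parts of one partition are merged, then every even set remains even, and the dimension of the cycle space grows by at most one.

Let $B_i(G)$ be the incidence graph obtained by using, for each color $c$, the $i$-classes of $G_c$. We define
$$r_i(G)=\operatorname{rk}(B_i(G)),\qquad \Phi(G)=\sum_{i\ge1}r_i(G).$$
For $i>|E(G)|$, all classes are singletons and $r_i(G)=0$. The number $\Phi(G)$ takes the place that the feedback vertex set number has in [16].

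**Lemma 2.** *Given a colored graph $G$, we can compute in polynomial time a hitting set of size at most $\Phi(G)$. Moreover, $\Phi(G)\le2\tau(G)$.*

*Proof.* Let $\Gamma_c$ be the tree of Proposition 2 for $G_c$, and let $\Gamma$ be the edge-disjoint union of these trees on $V$. The components of $(\Gamma_c)_{\ge i}$ are the $i$-classes of $G_c$. Replacing each such component by a star with a new center turns $\Gamma_{\ge i}$ into $B_i(G)$ and does not change $\operatorname{rk}$. Let $M$ be a maximum-weight spanning forest of $\Gamma$. By Observation 1, the edges outside $M$ have total weight $\Phi(G)$.

For every color $c$ and every edge $f$ of $\Gamma_c$ outside $M$, take the edges of $G_c$ that join the two components of $\Gamma_c-f$. Let $X$ be the set of all edges taken. Then $|X|\le\Phi(G)$.

Let $C$ be a cycle of $G-X$. For an edge $xy\in C$ of color $c$, the $x$–$y$ path of $\Gamma_c$ lies in $M$, as otherwise $xy$ would be in $X$. Let $S_c$ be the sum modulo two of these paths over the edges of $C\cap E_c$. The sets $S_c$ and $C\cap E_c$ have the same vertices of odd degree. Hence the disjoint union of the sets $S_c$ is an even subset of the forest $M$, and so it is empty. It follows that every $C\cap E_c$ is even, and $C$ is monochromatic. Thus $X$ is a hitting set.

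For the second statement, let $X$ be any hitting set. A *part of color $c$* is the vertex set $P$ of a component of $G_c-X$. Let $d_c(P)$ be the number of edges of $G_c$ leaving $P$. All these edges lie in $X$, so $\sum_c\sum_Pd_c(P)\le2|X|$.

The incidence graph of the parts is a forest. Indeed, suppose that it has a non-empty even set $S$. For each part $P$ of color $c$, the set $\{v\in P:(v,c)\in S\}$ has even size. It is therefore the set of odd-degree vertices of some edge set in the corresponding component of $G_c-X$. The union of all these edge sets is an unbalanced even set of $G-X$, which is impossible.

Fix $i$, and call a part $P$ of color $c$ *large* if $d_c(P)\ge i$. An $i$-class of $G_c$ that meets two parts of color $c$ meets only large ones. Hence, if we merge all large parts of each color, we obtain partitions that are coarser than the partitions into $i$-classes. We started from a forest, so $r_i(G)$ is at most the total number of large parts. Summing over $i$ gives $\Phi(G)\le\sum_c\sum_Pd_c(P)\le2|X|$. ∎

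## 5 Bounding the Core of Each Color

By Lemma 2, we may simplify each color as long as we preserve the relevant connectivities. We first study graphs in which nothing more can be simplified.

Let $J$ be a graph with a set $T$ of *terminals*. We say that $(J,T)$ is *critical* if every non-terminal has degree three, and deleting any edge decreases $\lambda_J(u,v)$ for some distinct $u,v\in T$. The *excess* of $(J,T)$ is
$$\operatorname{ex}(J,T)=\sum_{i\ge1}\ \sum_{K}\max\{|K\cap T|-2,\,0\},$$
where $K$ ranges over the $i$-classes of $J$. Classes with only two terminals contribute nothing, and this will be essential.

Given a set $\mathcal M$ of pairwise disjoint pairs of terminals, we call an edge *exceptional* if its two ends do not form a pair in $\mathcal M$.

**Lemma 3.** *If $(J,T)$ is critical, then for some choice of $\mathcal M$ at most $3\operatorname{ex}(J,T)$ edges are exceptional.*

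*Proof.* We use induction on $|V(J)|$ and write $\lambda=\lambda_J$. If $|T|\le1$, then $J$ has no edges, so assume that $|T|\ge2$. Call a vertex set $A$ *tight* if $d(A)=\lambda(u,v)$ for some terminals $u\in A$ and $v\notin A$. By criticality, every edge lies in $\delta(A)$ for some tight set $A$.

**Case 1: every tight set, or its complement, is a single vertex.** In this case, every edge has a terminal end, and $\lambda(u,v)=\min\{\deg(u),\deg(v)\}$ for distinct terminals $u,v$. List the terminals as $t_1,t_2,\dots$ in order of non-increasing degree. The terminals of degree at least $i$ lie in one $i$-class, and every other terminal is the only terminal of its $i$-class. Therefore
$$b:=\operatorname{ex}(J,T)=\sum_{j\ge3}\deg(t_j).$$

Let $s$ be a non-terminal. In a family of edge-disjoint paths between two terminals, at most one path passes through $s$, and it does not use two parallel edges. By criticality, then, $s$ is not incident with parallel edges. So $s$ is adjacent to three distinct terminals, and one of them is some $t_j$ with $j\ge3$. Hence there are at most $b$ non-terminals.

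Take $\mathcal M=\{\{t_1,t_2\}\}$. At most $b$ edges have an end $t_j$ with $j\ge3$. Every other exceptional edge joins a non-terminal to $t_1$ or $t_2$, and there are at most $2b$ such edges.

**Case 2: some tight set $A$ and its complement both have at least two vertices.** Choose terminals $u\in A$ and $v\notin A$ with $\lambda(u,v)=d(A)$. Obtain $J_1$ by identifying all vertices outside $A$ into a new terminal $z_1$, and $J_2$ by identifying all vertices of $A$ into a new terminal $z_2$. Loops are deleted. Let $T_1,T_2$ be the terminal sets of these graphs, and let $\lambda_1,\lambda_2$ be their connectivity functions. Both graphs have fewer vertices than $J$, and $\lambda_1(u,z_1)=\lambda_2(z_2,v)=d(A)$. We have
$$\lambda(x,y)=\begin{cases}\lambda_1(x,y)&\text{if }x,y\in A,\\ \lambda_2(x,y)&\text{if }x,y\notin A,\\ \min\{\lambda_1(x,z_1),\lambda_2(z_2,y)\}&\text{if }x\in A,\ y\notin A.\end{cases}\tag{1}$$

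To see this, note that identifying vertices does not decrease connectivity, which gives "$\le$" in all three lines. For the converse, take $d(A)$ edge-disjoint $u$–$v$ paths in $J$. Each of them uses exactly one edge of $\delta(A)$. Thus the edges of $\delta(A)$ are linked to $v$ by edge-disjoint paths outside $A$, and paths of $J_1$ through $z_1$ can be rerouted through $v$. This proves the first line, and the second is symmetric.

For the third line, the first line and the inequality $\lambda_1(x,z_1)\le d(A)=\lambda_1(z_1,u)$ give
$$\lambda(x,u)=\lambda_1(x,u)\ge\lambda_1(x,z_1).\tag{2}$$
Similarly, $\lambda(v,y)\ge\lambda_2(z_2,y)$. Together with $\lambda(u,v)=d(A)$, these inequalities prove the third line. Note that we only used the fact that $\delta(A)$ is a minimum $u$–$v$ cut.

*Both $(J_1,T_1)$ and $(J_2,T_2)$ are critical.* By symmetry, we consider only $J_1$. Its non-terminals have degree three, and deleting an edge at $z_1$ decreases $\lambda_1(u,z_1)$. Suppose that deleting an edge $e$ inside $A$ leaves $\lambda_1$ unchanged on $T_1$. Then $J_1-e$ has $d(A)$ edge-disjoint $u$–$z_1$ paths. Joining them with $d(A)$ edge-disjoint $z_2$–$v$ paths of $J_2$ shows that $\delta(A)$ is a minimum $u$–$v$ cut of $J-e$. Applying (1) to $J-e$, we see that deleting $e$ leaves $\lambda$ unchanged on $T$. This is a contradiction.

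*The excess is additive.* For $i>d(A)$, no $i$-class of $J$ meets both sides of the cut, and $z_1,z_2$ form singleton classes. By (1), the remaining $i$-classes of $J_1$ and $J_2$ are exactly those of $J$.

For $i\le d(A)$, let $K$ be the $i$-class of $J$ that contains $u$ and $v$. By (1) and (2), no other $i$-class meets both sides. In $J_1$ and $J_2$, the class $K$ is replaced by $(K\cap A)\cup\{z_1\}$ and $(K\setminus A)\cup\{z_2\}$, while all other classes are unchanged. Each of the two new classes has at least two terminals, and together they have $|K\cap T|+2$. Their contributions therefore add up to $|K\cap T|-2$. We conclude that
$$\operatorname{ex}(J,T)=\operatorname{ex}(J_1,T_1)+\operatorname{ex}(J_2,T_2).$$

Let $\mathcal M_1$ and $\mathcal M_2$ be given by induction. Let $\mathcal M$ consist of their pairs that avoid $z_1$ and $z_2$. In addition, if $\{x,z_1\}\in\mathcal M_1$ and $\{z_2,y\}\in\mathcal M_2$, put $\{x,y\}$ in $\mathcal M$. The pairs in $\mathcal M$ are disjoint, and every exceptional edge of $J$ is exceptional in $J_1$ or in $J_2$. The lemma follows. ∎

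A best choice of $\mathcal M$ is a maximum-weight matching on $T$, where the weight of a pair is the number of edges joining it. It can therefore be found in polynomial time.

We now apply Lemma 3 to all colors. A *thick forest* is a colored graph obtained from a forest by replacing each edge by a non-empty *bundle* of parallel edges of one color.

**Lemma 4.** *Let $G$ be a colored graph and let $\Phi=\Phi(G)$. In polynomial time, we can compute a colored graph $H$ and a set $U\subseteq E(H)$ such that:*

1. *$\tau(H)\ge\Phi/2$;*
2. *$|U|\le7\Phi$, and $H-U$ is a thick forest;*
3. *any family of edge-disjoint mixed cycles of $H$ can be turned, in polynomial time, into as many edge-disjoint mixed cycles of $G$.*

*Proof.* Write $V=V(G)$, $B_i=B_i(G)$ and $r_i=r_i(G)$. Let $R_i$ be the set of edges of $B_i$ that lie on a cycle. Every even set of $B_{i+1}$ is even in $B_i$, so $R_{i+1}\subseteq R_i$. Let $\kappa(v,c)$ be the number of indices $i$ with $(v,c)\in R_i$. Then $(v,c)\in R_i$ if and only if $\kappa(v,c)\ge i$.

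The graph formed by $R_i$ has no node of degree less than two, and its cycle space has dimension $r_i$. Hence the sum of $\deg(x)-2$ over its nodes $x$ is at most $2r_i$. Keeping only the nodes of the form $(c,K)$, we get
$$\sum_c\ \sum_{K}\max\bigl\{|\{v\in K:\kappa(v,c)\ge i\}|-2,\ 0\bigr\}\le2r_i,\tag{3}$$
where $K$ ranges over the $i$-classes of $G_c$.

**Construction.** For each color $c$, we build a graph $J_c$ with terminal set $V$ in three steps.

(a) Take a private copy of $G_c$, and denote the copy of a vertex $v$ by $v_c$. Add the terminals $V$, and join each $v$ to $v_c$ by $\kappa(v,c)$ parallel edges, called *links*. For distinct terminals $u,v$, we now have
$$\lambda(u,v)=\min\{\kappa(u,c),\ \kappa(v,c),\ \lambda_{G_c}(u,v)\}.\tag{4}$$

(b) Replace each non-terminal of degree $d\ge4$, with incident edges $e_1,\dots,e_d$, by the following gadget. Take disjoint paths $Q_1,\dots,Q_d$, where $Q_j$ has the vertices $q_{jh}$ for $h\ne j$. Attach $e_j$ to the first vertex of $Q_j$, and add the edge $q_{jh}q_{hj}$ for every pair $j<h$. All new vertices have degree at most three.

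A path that used $e_j$ and $e_h$ can be routed along $Q_j$, the edge $q_{jh}q_{hj}$ and $Q_h$. Disjoint pairs of indices give disjoint routes, so no connectivity between terminals decreases. None increases either, since contracting the gadgets restores the previous graph. Thus (4) still holds.

(c) Delete edges, one at a time, for as long as (4) can be maintained. No non-terminal of degree one remains. Delete the isolated non-terminals and suppress those of degree two. This creates no loop, since the edges of a cycle attached at only one vertex, or of a cycle component without terminals, would have been deleted. The result is $J_c$. It satisfies (4), and $(J_c,V)$ is critical.

Let $H$ be the union of the graphs $J_c$, which share only the terminals. The edges of $J_c$ receive color $c$.

**Property 1.** Let $S$ be an even set of $B_i$, so that $S\subseteq R_i$. For each $i$-class $K$ of $G_c$, the number of vertices $v\in K$ with $(v,c)\in S$ is even. By (4), these vertices lie in a single $i$-class of $H_c$. Hence $S$ is also even in $B_i(H)$. This gives $r_i(H)\ge r_i$ for all $i$, and Lemma 2 yields $\tau(H)\ge\Phi(H)/2\ge\Phi/2$.

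**Property 2.** By (3) and (4), we have $\sum_c\operatorname{ex}(J_c,V)\le2\Phi$. Lemma 3 gives sets $\mathcal M_c$ for which at most $6\Phi$ edges of $H$ are exceptional.

The other edges form bundles, at most one for each color $c$ and each pair in $\mathcal M_c$. Let $D$ be the graph on $V$ with one edge for each bundle, weighted by the size of the bundle. Consider a bundle of color $c$ and size at least $i$ between $u$ and $v$. By (4), $u$ and $v$ lie in one $i$-class $K$ of $G_c$. Associate the path $u,(c,K),v$ of $B_i$ with this bundle. These paths are edge-disjoint, because the pairs in each $\mathcal M_c$ are disjoint. So distinct even sets of $D_{\ge i}$ give distinct even sets of $B_i$, and $\operatorname{rk}(D_{\ge i})\le r_i$.

By Observation 1, the bundles outside a maximum-weight spanning forest of $D$ have at most $\Phi$ edges in total. Let $U$ consist of these edges and the exceptional edges.

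**Property 3.** Let $C$ be a mixed cycle of $H$. Undo the suppressions and contract the gadgets. Then discard the links and identify every $v_c$ with $v$. This turns $C$ into an even set $C'$ of $G$, and edge-disjoint cycles give disjoint sets.

The cycle $C$ changes color at some vertex, which must be a terminal $v$. So for some color $c$, it uses exactly one link between $v$ and $v_c$. Consequently, $v$ has odd degree in $C'\cap E_c$. Thus $C'$ is unbalanced and contains a mixed cycle. ∎

## 6 Contracting Bundles

The graph $H$ may still have far more than $\Phi$ edges, because the thick forest may contain long paths of large bundles. We contract a bundle whenever it is large enough to serve all cycles that could need it.

Contraction does not respect colors, so we use a more general notion. Let $\mathcal N$ be a subspace of the cycle space of a graph $H^*$. A cycle is *essential* if it is not in $\mathcal N$. We let $\tau(H^*,\mathcal N)$ be the minimum number of edges meeting all essential cycles. Every even set outside $\mathcal N$ contains an essential cycle.

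**Lemma 5.** *Let $H$ be a colored graph, and let $U\subseteq E(H)$ be such that $H-U$ is a thick forest. In polynomial time, we can compute a graph $H^*$, possibly with loops, and a subspace $\mathcal N$ of its cycle space such that:*

1. *$|E(H^*)|\le3|U|$;*
2. *$\tau(H^*,\mathcal N)\ge\tau(H)/2$;*
3. *any family of edge-disjoint essential cycles of $H^*$ can be turned, in polynomial time, into as many edge-disjoint mixed cycles of $H$.*

*Proof.* Root each tree of the underlying forest, and let $\mu(f)$ be the size of the bundle of a forest edge $f$. We process the forest edges from the leaves upwards and declare each of them *contracted* or *kept*. When $f$ is kept, we *select* $\lceil\mu(f)/2\rceil$ edges of its bundle.

Suppose that all edges below $f$ have been processed. Let $Z_f$ be the set of vertices reachable from the lower end of $f$ by descending along contracted edges, including that end itself. Let $L(f)$ be the number of edge ends in $Z_f$ that belong to edges of $U$ or to edges selected so far. We contract $f$ if $L(f)\le\mu(f)$, and we keep it otherwise.

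A *blob* is a component of the spanning forest formed by the contracted edges. The vertices of $H^*$ are the blobs. Its edges are the edges of $U$ and the selected edges.

**Property 1.** Let $s$ be the number of selected edges. For a kept edge $f$, we have $\lceil\mu(f)/2\rceil\le L(f)/2$. The sets $Z_f$ of the kept edges are distinct blobs, and $L(f)$ counts only the upper ends of selected edges. Hence $s\le(2|U|+s)/2$, that is, $s\le2|U|$.

**The subspace.** Let $C$ be an even set of $H^*$, viewed as a set of edges of $H$. Say that $C$ *needs* a contracted edge $f$ if an odd number of the ends of its edges lie in $Z_f$. A *completion* of $C$ is obtained by adding one edge from the bundle of each contracted edge that $C$ needs.

Every blob contains an even number of ends of $C$, so checking parities from the leaves upwards shows that a completion is an even set of $H$. In a completion, the parity of the degree of a given vertex in a given color does not depend on which edges we pick from the bundles. This parity is a linear function of $C$. Hence the even sets with balanced completions form a subspace, which we take as $\mathcal N$. Membership in $\mathcal N$ can be tested in polynomial time.

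**Property 2.** Let $X^*$ meet all essential cycles of $H^*$. Let $X$ consist of $X^*\cap U$ and of the whole bundle of every kept edge all of whose selected edges lie in $X^*$. Then $|X|\le2|X^*|$.

Suppose that $H-X$ has a mixed cycle $C$. It uses at most one edge of each bundle. By replacing edges with parallel ones, we may assume that each edge it uses from a kept bundle is selected and is not in $X^*$. Removing the edges of contracted bundles from $C$ leaves an even set $C^*$ of $H^*-X^*$.

For a contracted edge $f$, the only contracted bundle that leaves $Z_f$ is that of $f$. Summing the degrees of $C$ over $Z_f$, we see that $C$ uses this bundle exactly when $C^*$ needs $f$. So $C$ is a completion of $C^*$, and $C^*\notin\mathcal N$. This contradicts the choice of $X^*$. Hence $\tau(H)\le2|X^*|$.

**Property 3.** For a contracted edge $f$, exactly $L(f)\le\mu(f)$ ends of edges of $H^*$ lie in $Z_f$. Thus, in a family of edge-disjoint essential cycles, at most $\mu(f)$ cycles need $f$. We can therefore choose pairwise disjoint completions. Each of them is unbalanced and contains a mixed cycle. ∎

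## 7 Packing Short Cycles in the Core

We are left with a graph in which a constant fraction of all edges is needed to meet the essential cycles. In such a graph, greedily removing short cycles gives a large packing.

**Lemma 6.** *Let $H^*$ be a graph with at most $m$ edges, and let $\mathcal N$ be a subspace of its cycle space with a polynomial-time membership test. Let $0<\varepsilon\le1$ and $R=\lceil\varepsilon^{-1}\log(m+1)\rceil$. In polynomial time, we can find $p$ edge-disjoint essential cycles such that*
$$\tau(H^*,\mathcal N)\le(2R+1)p+\varepsilon m.$$

*Proof.* As long as there is an essential cycle of length at most $2R+1$, add one to the packing and delete its edges. To find such a cycle, it suffices to examine the fundamental cycles of one breadth-first search tree from each vertex. Indeed, a cycle $C$ through the root is a sum of fundamental cycles of length at most $|C|$, and if $C$ is essential, then so is one of them.

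Let $p$ be the number of cycles packed. It remains to meet the essential cycles of the remaining graph with at most $\varepsilon m$ edges.

Pick a vertex. Let $N_j$ be the ball of radius $j$ around it, and let $m_j$ be the number of edges with both ends in $N_j$. We claim that $d(N_j)\le\varepsilon m_j$ for some $j\le R$. Otherwise, $m_1\ge1$ and $m_{j+1}\ge m_j+d(N_j)>(1+\varepsilon)m_j$ for $1\le j\le R$. This gives $m_{R+1}\ge(1+\varepsilon)^R\ge2^{\varepsilon R}>m$, which is impossible.

For such an index $j$, delete the edges of $\delta(N_j)$, set $N_j$ aside, and repeat on the rest of the graph. The balls are disjoint, so at most $\varepsilon m$ edges are deleted in total.

Each ball has a spanning tree of depth at most $R$. Its fundamental cycles have length at most $2R+1$, so they lie in $\mathcal N$. They span the cycle space of the ball, and hence no essential cycle remains. ∎

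We can now prove both theorems.

*Proof of Theorem 2.* Let $\Phi=\Phi(G)$. Lemma 2 gives a hitting set of size at most $\Phi$. If $\Phi=0$, we are done with $p=0$.

Otherwise, apply Lemma 4 and then Lemma 5. We obtain a pair $(H^*,\mathcal N)$ with $|E(H^*)|\le21\Phi$ and $\tau(H^*,\mathcal N)\ge\Phi/4$. Apply Lemma 6 with $m=21\Phi$ and $\varepsilon=1/168$. Then $\varepsilon m=\Phi/8$ and $2R+1\le337\log(22\Phi)$. We get $p$ edge-disjoint essential cycles, where $\Phi/8\le(2R+1)p$. In particular, $p\ge1$ and
$$\Phi\le2700\,p\log(22\Phi).\tag{5}$$
By the third properties in Lemmas 5 and 4, these cycles yield $p$ edge-disjoint mixed cycles of $G$.

Since $\log y\le2\sqrt y$, inequality (5) implies that $22\Phi\le(44\cdot2700\,p)^2\le(2^{17}p)^2$. Hence $\log(22\Phi)\le34+2\log p\le36\log(p+1)$. Substituting this into (5) gives $\Phi\le10^5p\log(p+1)$. ∎

*Proof of Theorem 1.* Delete all loops. Using Proposition 1, repeatedly find a cycle of length between $\ell$ and $2\ell-1$ and delete its edges, until no such cycle is left. Let $p_1$ be the number of cycles found.

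Color the remaining graph by Lemma 1 and apply Theorem 2. This gives $p_2$ further edge-disjoint long cycles, and a set of at most $10^5p_2\log(p_2+1)$ edges that meets all long cycles of the remaining graph. Add the at most $(2\ell-1)p_1$ deleted cycle edges to this set. The stated bound holds with $p=p_1+p_2$.

If $G$ has no $k$ edge-disjoint long cycles, then $p\le k-1$. Therefore
$$f(k,\ell)\le(k-1)\cdot\max\{2\ell-1,\ 10^5\log k\}.$$
The matching lower bound is recalled in Appendix A. ∎

## 8 Conclusion

We have shown that $f(k,\ell)=\Theta(k\log k+k\ell)$. The edge version of the Erdős-Pósa theorem for long cycles thus has the same order of magnitude as the vertex version. The proof separates the two terms completely. Cycles of medium length account for the term $k\ell$, while the term $k\log k$ comes from a core whose number of edges is linear in the size of a smallest hitting set.

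We end with two questions. First, what is the right constant in front of $k\ell$? When $\ell$ is large compared with $\log k$, Theorem 1 and Appendix A place $f(k,\ell)/((k-1)\ell)$ between $1/18-o(1)$ and $2$. Second, for which subspaces $\mathcal N$ of the cycle space do essential cycles satisfy the bound $O(k\log k)$? Theorem 2 covers the subspaces spanned by the monochromatic cycles of a coloring. Some restriction is needed, since odd cycles are the essential cycles of a subspace and do not have the Erdős-Pósa property.

## A The Lower Bound

The two constructions below are known; see [5, 11]. We include them for completeness.

**The term $k\log k$.** For every $g$, there is a cubic graph of girth at least $g$ on $2^{O(g)}$ vertices [12]. For large $k$, choose $g=\Theta(\log k)$ so that this graph has at most $k$ vertices. Take disjoint copies with $n$ vertices in total, where $(k-1)g/2\le n\le(k-1)g$.

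Edge-disjoint cycles in a cubic graph are vertex-disjoint, so there are at most $k-1$ of them. On the other hand, more than $n/2$ edges are needed to meet all cycles. Subdividing every edge $\ell$ times makes all cycles long and changes neither quantity. Together with the trivial bound $f(k,\ell)\ge k-1$, this gives $f(k,\ell)=\Omega(k\log k)$ for all $k\ge2$.

**The term $k\ell$.** Let $\ell\ge8$ and $q=\lfloor2(\ell-1)/3\rfloor$. Take a clique on $v_1,\dots,v_q$, and for each $j$ add a vertex $w_j$ adjacent to $v_j$ and $v_{j+1}$, with indices modulo $q$. A long cycle contains at least $\ell-q>q/2$ of the vertices $w_j$. So any two long cycles share some $w_j$, and hence an edge.

Let $X$ be a set of at most $(\ell-8)/18$ edges. At most $2|X|$ vertices of the clique are incident with $X$. Visit the other vertices of the clique in cyclic order, passing through $w_j$ whenever both $v_j$ and $v_{j+1}$ are visited. This gives a cycle that avoids $X$ and has length at least
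$$2q-6|X|\ge\frac{4\ell-8}{3}-\frac{\ell-8}{3}=\ell.$$
Taking $k-1$ disjoint copies, we obtain $f(k,\ell)>(k-1)(\ell-8)/18$ for $k\ge2$. Combined with the first construction, this yields $f(k,\ell)=\Omega(k\log k+k\ell)$. ∎
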